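# Intersection exponents for random walks with heavy tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the probability that $k$ independent centred random walks with finite variance have disjoint ranges up to time $n$. For planar Brownian motion this probability decays with the Duplantier–Kwon exponent $(4k^2-1)/24$. We show that for $k\ge4$ planar walks it is of order $n^{-(4k^2-1)/24}$ if and only if the step has a finite moment of order $(2k-1)/3$. For heavier tails we find its order of magnitude under a doubling condition. We also determine the exponent for arbitrary avoidance constraints in dimensions two and three.

**Key words:** intersection exponent, universality, heavy tails, big jumps, separation lemma

**AMS Subject Classification:** Primary 60G50; Secondary 60J65, 60F17

## 1. Main results and discussion

### 1.1. Introduction

Duplantier and Kwon [DK] predicted that $k\ge2$ planar random paths stay pairwise disjoint up to time $n$ with probability $n^{-(4k^2-1)/24+o(1)}$. Lawler, Schramm and Werner [LSW1, Theorem 1.1] proved this for Brownian motions started from distinct points.

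Burdzy and Lawler [BL] showed that two packets of simple random walks have the Brownian exponent, and estimates up to constants were obtained in [La, LP]. Cranston and Mountford [CM] extended the comparison of exponents to centred steps with finite variance. To our knowledge, the condition on the step that is needed for a given number of walks has not been identified. The purpose of this paper is to find it, and to compute the exponent when it fails. Finite variance turns out to suffice for three planar walks, but not for four.

Let $d\in\{2,3\}$. Throughout, $X$ is a random vector whose support generates the group $\mathbb Z^d$, with
$$\mathbf EX=0,\qquad \mathbf E|X|^2<\infty .$$
Put $\overline F(r)=\mathbf P(|X|>r)$. Let $S_i(n)=X_i(1)+\dots+X_i(n)$, $i\le k$, where the $X_i(s)$ are independent copies of $X$.

Let $G$ be a simple graph on $\{1,\dots,k\}$. Sets $K_1,\dots,K_k$ are called *$G$-disjoint* if $K_i\cap K_j=\emptyset$ for every edge $ij$. Define
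$$\tau_x=\min\{n\ge1:\ \text{the sets } x_i+S_i[1,n]\text{ are not $G$-disjoint}\}.$$

To exclude trapped starting positions, we always assume that with positive probability the points $x_i+X_i(1)$ are at mutual distances at least $L_0$, the constant from Lemma 8. If $X$ is unbounded, this holds for every $x$, including $x=0$. Otherwise it holds when the $x_i$ are far enough apart. The constants $c,C$, and those implicit in $\asymp$, may depend on $G$, $x$ and the law of $X$.

### 1.2. The moment condition

**Theorem 1.** *Let $d=2$ and let $G$ be complete.*

*(a) For $k\ge2$, the relation $\mathbf P(\tau_x>n)=n^{-(4k^2-1)/24+o(1)}$ holds if and only if $\mathbf E|X|^p<\infty$ for all $0<p<(2k-1)/3$.*

*(b) For $k\ge4$, the relation $\mathbf P(\tau_x>n)\asymp n^{-(4k^2-1)/24}$ holds if and only if $\mathbf E|X|^{(2k-1)/3}<\infty$.*

The case $k=2$ of (a) is due to [CM]. To explain the threshold, put $\xi_0=\xi_1=0$, $\xi_m=(4m^2-1)/12$ for $m\ge2$, and $p_m=\xi_m-\xi_{m-1}$. Then
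$$p_1=0,\qquad p_2=5/4,\qquad p_m=(2m-1)/3\quad(m\ge3).$$
Keeping the $k$-th walk near the others costs a factor $n^{-p_k/2}$. Sending it to distance $\sqrt n$ in one step costs $\overline F(\sqrt n)$. Since $p_3<2<p_4$, the second option becomes competitive at $k=4$. The strategy of removing a walk by an early jump is due to Denisov and Wachtel [DW], who used it for one-dimensional walks in a Weyl chamber.

### 1.3. Tail distribution of $\tau_x$ for heavier steps

Let $Y_{(1)}\ge\dots\ge Y_{(k-3)}$ be the order statistics of $k-3$ independent copies of $Y=\max(1,|X|)$. Put
$$\Phi(R)=\mathbf E\prod_{i=1}^{k-3}\big(Y_{(i)}\wedge R\big)^{p_{k+1-i}} .$$

**Theorem 2.** *Let $d=2$, let $G$ be complete and let $k\ge4$. Assume that $\mathbf E|X|^q<\infty$ for some $q>2$, and that $\overline F(2r)\ge c\overline F(r)$ for all $r>0$. Then*
$$\mathbf P(\tau_x>n)\asymp n^{-(4k^2-1)/24}\,\Phi(\sqrt n).$$
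*In particular, let $\overline F(r)\asymp r^{-\alpha}$ as $r\to\infty$, with $\alpha>2$, and put $m=\min\{k,\lfloor(3\alpha+1)/2\rfloor\}$. Then*
$$\mathbf P(\tau_x>n)\asymp n^{-(4m^2-1)/24-(k-m)\alpha/2}\times\begin{cases}\log n,&\alpha=(2m-1)/3,\\ 1,&\text{otherwise.}\end{cases}$$

Thus, for fixed $\alpha$, the exponent is eventually linear in $k$, whereas the Brownian exponent is quadratic.

### 1.4. General constraints

Let $b_G(R)$ be the supremum, over starting points in the unit ball, of the probability that independent Brownian motions stopped at radius $R$ are $G$-disjoint. This function is submultiplicative, and confining the paths to disjoint cones gives a polynomial lower bound. Hence
$$\xi(G)=-\lim_{R\to\infty}\frac{\log b_G(R)}{\log R}$$
exists and is finite, and $b_G(R)\ge R^{-\xi(G)}$. Writing $G-J$ for the graph with the vertex set $J$ removed, put
$$\theta(p)=\min_J\big(p|J|+\xi(G-J)\big),\qquad \theta(\infty)=\xi(G).$$

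**Theorem 3.** *Let $d\in\{2,3\}$ and let $G$ be arbitrary.*

*(a) If $-\log\overline F(r)/\log r\to\alpha\in[2,\infty]$, then $\mathbf P(\tau_x>n)=n^{-\theta(\alpha)/2+o(1)}$.*

*(b) If $\mathbf E|X|^p<\infty$ for some $p>2$ with $\theta(p)=\xi(G)$, then $\mathbf P(\tau_x>n)\asymp n^{-\xi(G)/2}$.*

For example, if one walk has to avoid a packet of walks, then $\theta(\alpha)=\min\{\alpha,\xi(G)\}$.

### 1.5. Some remarks on the proofs

The difficulty lies in the upper bounds. Walks may jump at any time and may pass over each other's ranges. Their coupling with Brownian motion is also poor compared with the probabilities that we estimate.

Section 2 gives the Brownian estimates. It adapts the upcrossing and separation method of [LSW2] to general graphs and to $d=3$. Section 3 transfers these estimates to stretches of time without big jumps, using a multiscale hitting estimate of the kind found in [La]. Section 4 sums over all possible collections of big jumps. We do not treat exact constants or steps of infinite variance.

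## 2. Estimates for Brownian motion

In Sections 2 and 3, $H$ is a nonempty subgraph of $G$ without isolated vertices, and $\xi=\xi(H)$. We write $D(z,s)$ for a closed ball and put $\gamma=1/(100k)$. For a unit vector $e$, let $\Gamma(e,s)$ be the closed $s$-neighbourhood of $D(0,1)\cup[0,2e]$.

A *frame* is a family $u=(u_i)_{i\in H}$ of unit vectors at mutual distances at least $1/k$. In the plane, frames with the same cyclic order form a *class*. For $d=3$ all frames form one class.

Let $R\ge3r$. A *crossing from $(r,u)$ to $(R,v)$* is an $H$-disjoint family of paths in which the $i$-th path

- starts in $D(2ru_i,2\gamma r)$ and avoids $r\Gamma(u_j,4\gamma)$ for all $j\ne i$;
- stays in $R\Gamma(v_i,\gamma)$ and is stopped on entering $D(2Rv_i,\gamma R/2)$.

Two successive crossings form a crossing.

**Proposition 4.** *(a) For independent Brownian motions $B_i$,*
$$\mathbf P\big(\text{the sets }y_i+B_i[0,t]\text{ are $H$-disjoint}\big)\le C\big(\max_i|y_i|/\sqrt t\big)^{\xi}.$$

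*(b) There are $\rho_0\ge3$, $M\ge1$ and $c>0$ such that for every $\rho\ge\rho_0$ some class has the following property. For all $u,v$ in this class, and all starting points in the balls $D(2ru_i,2\gamma r)$, the Brownian motions perform a crossing from $(r,u)$ to $(\rho r,v)$ within time $M(\rho r)^2$ with probability at least $c\rho^{-\xi}$. If $H$ is complete, every class has this property.*

*Proof.* For $L\ge1$, stop a Brownian motion from the origin at radius $e^L$. Its *upcrossing* $U$ is the part after its last visit to the unit sphere. Let $\mu(L)$ be the probability of reaching radius $e^L$ before radius $e^{-1}$ from the unit sphere. Thus $\mu(L)\asymp1/L$ for $d=2$ and $\mu(L)\asymp 1$ for $d=3$.

We use three standard facts; see [LSW2, Section 2]. For $d=3$ they follow in the same way from the skew product, since the drift of the log-radial part only reweights an upcrossing by a function of its duration.

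(U1) The law of $U$ is invariant under time reversal followed by $z\mapsto e^Lz/|z|^2$.

(U2) For $L\ge2$, the path $U$ stopped at radius $e^{L-1}$ is an upcrossing of the smaller annulus. It continues as a Brownian motion conditioned on an event of probability at least $1/2$.

(U3) Let $O\subset D(0,e^L)$ be a domain with Green function $g_O$, and let $y\in O$. Consider a Brownian motion from $y$ that visits the unit sphere and stays in $O$ until its last visit before reaching radius $e^L$. The probability that this happens with upcrossing in a set $E$ is comparable to $\mu(L)\mathbf E[g_O(y,U(0));U\in E]$.

For independent upcrossings $U_i$, define
$$\varphi(L)=\mu(L)^{|H|}\,\mathbf P(\text{the }U_i\text{ are $H$-disjoint}).$$

**Reduction to upcrossings.** We claim that
$$b_H(e^{L+2})\le C\varphi(L).\tag{1}$$
Start the motions in $D(0,e^{-2})$. An *attempt* of a path begins at radius $e^{-1}$ and runs to the unit sphere. It then succeeds by reaching radius $e^L$, or fails by returning to radius $e^{-1}$. By the Poisson formula, the upcrossing produced by a single attempt has sub-probability law at most $C\mu(L)$ times the law of $U$.

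For $d=3$, each attempt fails with probability at most $1/e$. For $d=2$, each attempt has a fixed positive probability of making a loop around the origin inside $\{e^{-2}<|z|<1\}$. Such a loop meets all the other paths, which is forbidden because $H$ has no isolated vertices. In both cases, summing a geometric series over the number of failed attempts gives (1).

**Separation.** Let $\varepsilon<1/2$. Call the upcrossings *$\varepsilon$-separated* if $|z-z'|\ge\varepsilon\sqrt{|z||z'|}$ whenever $z$ is an endpoint of one of them and $z'$ lies on another. This condition is invariant under the map in (U1). Define $\varphi_\varepsilon$ like $\varphi$, with this additional requirement.

A Brownian motion from radius $e^{L-1}$ comes within $\varepsilon e^L$ of a given point of the outer sphere, before hitting that sphere, with probability at most $C\varepsilon$. Hence (U1) and (U2) give
$$\varphi(L)\le\varphi_\varepsilon(L)+C\varepsilon\,\varphi(L-1),\qquad L\ge2.\tag{2}$$

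**Gluing.** Divide the unit sphere into finitely many connected cells of diameter at most $\varepsilon/10$. There are cells $Q_i,Q_i'$ such that the upcrossings running from $Q_i$ to $e^LQ'_i$ carry at least a fraction $c_\varepsilon$ of $\varphi_\varepsilon(L)$. Put $r=1/8$ and $R=2e^L$. Let $u$ and $v$ be frames which, if $d=2$, have the cyclic orders of $(Q_i)$ and $(Q_i')$ respectively.

Choose disjoint domains $O_i$ containing $D(2ru_i,2\gamma r)\cup\overline{Q_i}$ and avoiding $r\Gamma(u_j,4\gamma)$ for $j\neq i$. We require the part of $O_i$ outside the unit ball to lie within $\varepsilon/10$ of $Q_i$.

Similarly, choose disjoint domains $O_i'\subset R\Gamma(v_i,\gamma)$ containing $e^L\overline{Q_i'}\cup D(2Rv_i,\gamma R/2)$. We require the part of $O'_i$ inside $D(0,e^L)$ to lie within $\varepsilon e^L/10$ of $e^LQ_i'$. By compactness and scaling, finitely many shapes of domains suffice.

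Let the $i$-th motion stay in $O_i$ before its upcrossing and in $O_i'$ after it. Separation ensures that the result is a crossing. By (U3), the probability of a crossing from $(r,u)$ to $(R,v)$ is therefore at least $c_\varepsilon\varphi_\varepsilon(L)$. By (U1), the same bound holds with the two classes interchanged.

Concatenating $j$ such crossings, alternating between the two classes, gives
$$(c_\varepsilon\varphi_\varepsilon(L))^j\le b_H\big((16e^L)^j/3\big).$$
Letting $j\to\infty$, we obtain $\varphi_\varepsilon(L)\le C_\varepsilon e^{-\xi L}$. For small $\varepsilon$, (2) now shows that $e^{\xi L}\varphi(L)$ is bounded. By (1),
$$b_H(R)\le CR^{-\xi}.\tag{3}$$

Inequality (1) also gives $\varphi(L)\ge ce^{-\xi L}$. Using (2) with a smaller $\varepsilon$, we get $\varphi_\varepsilon(L)\ge ce^{-\xi L}$ for $L\ge2$. Two successive crossings with $16e^L=\sqrt\rho$ then prove (b) without the time constraint. If $H$ is complete, relabelling maps any class to any other.

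**From radius to time.** Let $\sigma_i(R)$ be the first time at which the $i$-th motion has norm at least $R$. For starting points in the unit ball, $R>0$ and $K\ge1$,
$$\mathbf P\Big(\text{the paths stopped at radius $R$ are $H$-disjoint},\ \max_i\sigma_i(3R)>KR^2\Big)\le Ce^{-cK}R^{-\xi}.\tag{4}$$
Indeed, on this event $\sigma_i(3^{1-j}R)-\sigma_i(3^{-j}R)>2^{-j-1}KR^2$ for some $i$ and some $j\ge0$. By (3) and the strong Markov property, the contribution of a given $j$ is at most $C(3^{-j}R)^{-\xi}\exp\{-cK(9/2)^j\}$. These bounds sum to (4).

Taking $K=M$ large in (4) completes the proof of (b). For (a), scale so that $\max_i|y_i|=1$. Either all paths reach radius $\sqrt t$ by time $t$, and (3) applies, or the event in (4) occurs with $R=3^{-j}\sqrt t$ and $K=9^j$ for some $j\ge1$. Summing over $j$ gives (a). ∎

After a crossing, the paths can stay in the disjoint balls $D(2Rv_i,\gamma R)$ for a further time of order $R^2$ at constant cost. Proposition 4 and [LSW1] therefore show that $\xi(H)=\xi_m$ when $d=2$ and $H$ is complete with $m$ vertices.

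## 3. Comparison with Brownian motion

After a linear change of coordinates we may assume that $X$ has identity covariance and lives on a lattice $\mathbb L$. This preserves our assumptions and changes $\Phi$ by bounded factors.

We shall use one elementary fact repeatedly. Take at most $4^l$ steps and delete those longer than $2^l$. The drift of the resulting walk is $O(2^l)$. By the Rosenthal and Doob inequalities, its oscillation divided by $2^l$ has moments of every order, bounded uniformly in $l$.

### 3.1. Paths which come close must meet

Let $S,S'$ be independent copies of the walk. For $r=2^m$ and $1/r\le\varepsilon\le1$, put
$$\Psi=\sup\Big\{\mathbf P\big((z+S[0,r^2])\cap S'[0,2r^2]=\emptyset\mid S'\big):\ z\in\mathbb L,\ \operatorname{dist}(z,S'[0,r^2])\le\varepsilon r\Big\}.$$

**Lemma 5.** *For every $K$ there are $c,C>0$ such that*
$$\mathbf P\big(\Psi>C\varepsilon^c,\ \text{the first $2r^2$ steps of $S'$ have length at most }\varepsilon r\big)\le C\varepsilon^K .$$
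*The same holds for Brownian motions, with $z\in\mathbb R^d$ and no condition on steps.*

*Proof.* **One scale.** Fix $M$ and $\eta>0$. We claim that there is $c>0$ such that, for large $n$, with probability at least $1-\eta$,
$$\inf_{|z|\le5M\sqrt n}\mathbf P\big((z+S[0,n])\cap S'[0,n]\ne\emptyset\mid S'\big)\ge c.\tag{5}$$

Put $g_n(y)=\sum_{s\le n}\mathbf P(S(s)=y)$ and $I=\sum_{t,t'\le n}g_n(S'(t)-S'(t'))$. The bound $\sup_y\mathbf P(S(s)=y)\le Cs^{-d/2}$ gives $\mathbf EI\le Cn^{3-d/2}$. So for large $M'$, with probability at least $1-\eta$, we have both $I\le M'n^{3-d/2}$ and $S'[0,n]\subset D(0,M'\sqrt n)$.

Let $\mathcal N$ count the pairs $(s,t)$ with $n/2<s\le n$, $t\le n$ and $z+S(s)=S'(t)$. On the event just described, the local limit theorem gives
$$\mathbf E[\mathcal N\mid S']\ge cn^{2-d/2},\qquad \mathbf E[\mathcal N^2\mid S']\le Cn^{1-d/2}I\le Cn^{4-d}.$$
The summation over $s$ removes any periodicity. The second moment inequality proves (5). For Brownian motion, (5) follows from scaling, the non-polarity of Brownian paths for $d\le3$, and the positivity of the heat kernel.

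**Many scales.** Put $\ell=\lfloor\frac12\log_2(1/\varepsilon)\rfloor$ and $j_0=m-\ell$. We may assume that $\ell$ is large. Note that $j_0\ge\ell$ and $\varepsilon r\le2^{j_0}$. Let $I_{j_0}=[0,4^{j_0}]$, and $I_j=[4^{j-1},4^j]$ for $j_0<j\le m$.

Fix one of the $4^\ell$ multiples $g$ of $4^{j_0}$ in $[0,r^2)$. Let $2^jZ_j$ and $2^jZ_j'$ be the oscillations of $S$ and $S'(g+\cdot)$ over $I_j$. In $Z_j'$ we delete the steps longer than $2^j$, which changes nothing on the event under consideration. Put $w_j=\sum_{i\le j}2^{i-j}Z_i$, and define $w_j'$ likewise.

If $w_j>M$, then $Z_i>\frac M4 2^{(j-i)/2}$ for some $i\le j$. Hence
$$\#\{j:w_j>M\}\le\sum_i\nu_i,\qquad \nu_i=\#\{h\ge0:Z_i>\tfrac M42^{h/2}\},$$
and the $\nu_i$ are independent. The $Z_i$ have bounded second moments, so $\mathbf Ee^{\nu_i/2}\to1$ uniformly as $M\to\infty$. For the $Z_i'$ the same is true of every exponential moment of $\nu_i$. Thus, given $K'$, we can choose $M$ such that
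$$\mathbf P(\#\{j:w_j>M\}>\ell/4)\le Ce^{-\ell/10},\qquad \mathbf P(\#\{j:w'_j>M\}>\ell/4)\le C2^{-K'\ell}.$$

Next take $\eta$ small. By independence, with probability at least $1-C2^{-K'\ell}$, property (5) fails for the increments of $S'(g+\cdot)$ on at most $\ell/4$ of the intervals $I_j$, $j>j_0$. Take a union bound over $g$, with $K'\ge2K+2$.

Now fix $S'$ outside the exceptional events, and let $z$ be within $\varepsilon r$ of $S'(g+I_{j_0})$. Call $j>j_0$ *usable* if $w_{j-1}\le M$, $w_j'\le M$ and (5) holds on $I_j$. This is determined by $S$ up to time $4^{j-1}$.

For a usable $j$, the points $z+S(4^{j-1})$ and $S'(g+4^{j-1})$ are within $4M2^j$ of each other. So $z+S$ hits $S'$ during $I_j$ with conditional probability at least $c$. With probability at least $1-Ce^{-\ell/10}$ there are at least $\ell/4$ usable indices. Hence $\Psi\le Ce^{-\ell/10}+(1-c)^{\ell/4}$, as required. The Brownian case is identical. ∎

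### 3.2. Stretches without big jumps

Put $t_l=4^l$. *Block* $l\ge1$ is the time interval $(t_{l-1},t_l]$, and block $0$ is $(0,1]$. We couple the increments of $S_i$ with those of a Brownian motion $B_i$, independently for different walks and different blocks. Let $\mathcal F_l$ be generated by the blocks up to $l$.

Block $l\ge1$ is *good* if, for every $i$, the increments of $S_i(\lfloor\cdot\rfloor)$ and $B_i$ from time $t_{l-1}$ differ by at most $\varepsilon_l2^l$ throughout the block. All other blocks, including block $0$, are *bad*. By Donsker's theorem we can choose the couplings and a sequence $\varepsilon_l\downarrow0$ so that
$$\varepsilon_0=\tfrac12,\qquad\varepsilon_{l+1}\ge\tfrac34\varepsilon_l,\qquad\mathbf P(\text{block $l$ is bad})\le C\varepsilon_l .$$

If $\mathbf E|X|^q<\infty$ for some $q>2$, then by Götze and Zaitsev [GZ] there is, for each $n$, a coupling with $\mathbf E\max_{s\le n}|S(s)-B(s)|^q\le Cn$. In this case we take $\varepsilon_l=2^{-\delta l-1}$ with a small $\delta>0$. Otherwise we put $\delta=1$.

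Steps in a good block $l$ have length at most $2\varepsilon_l2^l\le2^l$. The error accumulated over consecutive good blocks ending with block $m$ is at most $3\varepsilon_m2^m$. An integer interval $(a,b]$ is called *regular* if $\varepsilon_m\le2^{-\delta(m-a)}$ for $a<m\le b$. If a moment of order greater than $2$ is finite, all intervals are regular.

Fix a regular interval $(a,b]$ and condition on $\mathcal F_a$. Let $\hat S_i$ and $\hat B_i$ be the walk and the Brownian motion restarted from $y_i\in\mathbb L$ at time $t_a$. For $m>a$ define the following events.

- $E_m$: the sets $\hat S_i[t_a,t_m]$ are $H$-disjoint, and blocks $a+1,\dots,m$ are good.
- $F_m$: $|\hat S_i(t)-\hat S_j(t')|\le20\gamma^{-1}\varepsilon_m2^m$ for some edge $ij$ of $H$, some $t\in[t_{m-1},t_m]$ and some $t'\in[t_a,t_m]$.

Define $E_m'$ and $F_m'$ in the same way for the Brownian motions, with no condition on blocks. Let $E_a=E_a'$ be the sure event.

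For $a<m<b$ we have, with some $c\in(0,1]$,
$$\mathbf P(F_m\cap E_{m+1})\le C\varepsilon_m^c\big(\mathbf P(E_{m-1})+2^{-\xi(m-a)}\big),\tag{6}$$
and the same holds for the primed events. To see this, fix the edge $ij$ and condition on $\mathcal F_{m-1}$ and on the whole of walk $j$. Stop walk $i$ at the first time $t$ as in $F_m$. On $E_{m+1}$ it then avoids $\hat S_j[t_a,t_a+2t_m]$ for a further time $t_m$, and all relevant steps have length at most $4\varepsilon_m2^m$. Apply Lemma 5 with $r=2^m$, $\varepsilon=20\gamma^{-1}\varepsilon_m$ and $K=1+\xi/\delta$. By regularity, $\varepsilon_m^K\le\varepsilon_m2^{-\xi(m-a)}$, which gives (6).

To control the positions, let $2^l(Z_l-1)$ be the sum over all $k$ walks of their oscillations in block $l$, with steps longer than $2^l$ deleted. Take $W\ge\max(1,2^{-a}\max_i|y_i|)$ and put
$$w_a=W,\qquad w_m=\tfrac12w_{m-1}+Z_m,\qquad\kappa=2\xi(G)+2 .$$
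Then
$$w_m^\kappa\le C2^{-(m-a)\kappa/2}W^\kappa+C\sum_{a<l\le m}2^{-(m-l)\kappa/2}Z_l^\kappa .$$
Moreover, $Z_l$ is independent of $E_{l-1}$, and $\kappa/2\ge\xi+1$. Consequently, if $\Theta\ge W^\kappa$ and $\mathbf P(E_l)\le\Theta2^{-\xi(l-a)}$ for $a\le l<m$, then
$$\mathbf E\big[w_m^\kappa+w_{m+1}^\kappa;E_{m-1}\big]\le C\Theta2^{-\xi(m-a)}.\tag{7}$$
The same is true for $E_m'$, with weights built from the Brownian oscillations.

**Lemma 6.** *For every regular interval, $\mathbf E[w_b^\kappa;E_b]\le CW^\kappa2^{-\xi(b-a)}$.*

*Proof.* Suppose that $E_b$ occurs but $E'_{b-1}$ does not. Let $m\le b-1$ be the largest index such that $\hat B_i(t)=\hat B_j(t')$ for an edge $ij$, with $t\in[t_{m-1},t_m]$ and $t'\in[t_a,t_m]$. Then $F_m$ occurs. If $m+1<b-1$, the Brownian paths are also $H$-disjoint on $[t_{m+1},t_{b-1}]$.

On $E_{m+1}$ we have $|\hat B_i(t_{m+1})|\le C2^mw_{m+1}$. Proposition 4(a) therefore gives
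$$\mathbf P(E_b)\le CW^\xi2^{-\xi(b-a)}+C\sum_{a<m<b}2^{-\xi(b-m)}\mathbf E\big[w_{m+1}^\xi;F_m\cap E_{m+1}\big].$$

Let $\Theta_m$ be the maximum of $W^\kappa$ and of $2^{\xi(l-a)}\mathbf P(E_l)$ over $a\le l\le m$. By (6), (7) and the Cauchy–Schwarz inequality, the last expectation is at most $C\varepsilon_m^{c/2}\Theta_{m-1}2^{-\xi(m-a)}$. The same argument applies to every $b'\le b$, so
$$\Theta_{b'}\le CW^\kappa+C\sum_{a<m<b'}2^{-c\delta(m-a)/2}\,\Theta_{m-1}.$$
Gronwall's inequality gives $\Theta_b\le CW^\kappa$, and (7) completes the proof. ∎

Lemma 6 holds for every subgraph of $G$. Isolated vertices can be discarded, and for a graph without edges the claim is (7) with $\xi=0$.

### 3.3. Building disjoint paths

An *$(r,u)$-configuration* is an $H$-disjoint family of finite lattice paths in which the $i$-th path lies in $r\Gamma(u_i,3\gamma)$ and ends in $D(2ru_i,2\gamma r)$. The paths may have different numbers of steps.

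**Lemma 7.** *Let $\rho\ge\rho_0$, and let $u,v$ belong to the class from Proposition 4(b). For $r\ge r_0$, the walks extend any $(r,u)$-configuration to a $(\rho r,v)$-configuration with probability at least $c\rho^{-\xi}$. Here $c$ does not depend on $\rho$. If a moment of order greater than $2$ is finite, neither does $r_0$.*

*Proof.* Put $R=\rho r$. Choose $a$ with $2^a\le r<2^{a+1}$, and the least $b$ with $t_{b-1}-t_a\ge MR^2$. Then $2^b\asymp R$, and $(a,b]$ is regular for large $r$. Since the increments are stationary, we may start the extension at time $t_a$.

Let $\mathcal C$ be the event that the $\hat B_i$ perform the crossing of Proposition 4(b) and then stay in the balls $D(2Rv_i,\gamma R)$ until time $t_b$. Then $\mathcal C\subset E_b'$ and $\mathbf P(\mathcal C)\ge c\rho^{-\xi}$.

Let $V_m$ be the union of $F_m'$ and the event that block $m$ is bad. We use Proposition 4(a) before time $t_{m-1}$ and after time $t_{m+1}$, together with the primed versions of (6) and (7). As in Lemma 6, this gives
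$$\sum_{a<m<b}\mathbf P(E_b'\cap V_m)\le C\rho^{-\xi}\sum_{a<m<b}\varepsilon_m^{c/2}.$$
For large $r$ this is at most $\mathbf P(\mathcal C)/2$. The threshold is uniform in $\rho$ when $\varepsilon_m$ decays geometrically.

Suppose that $\mathcal C$ occurs and that no $V_m$ does. Then the sets $\hat S_i[t_a,t_{b-1}]$ are $H$-disjoint, since an intersection would force some $F_m'$.

Also, $\hat S_i$ avoids $r\Gamma(u_j,3\gamma)$ for $j\ne i$. Indeed, a visit during block $m$ would require $3\varepsilon_m2^m\ge\gamma r$. At that time $\hat B_i$ would be within $6r+3\varepsilon_m2^m\le20\gamma^{-1}\varepsilon_m2^m$ of the starting point of a neighbour of $i$, which again forces $F_m'$.

Finally, the coupling error is at most $\gamma R$ for large $r$. So at time $t_{b-1}$ we have an $(R,v)$-configuration. ∎

**Lemma 8.** *There is $L_0$ with the following property. If the walks start at mutual distances at least $L_0$, then for every frame $u$ and all large $r$ they form an $(r,u)$-configuration with positive probability.*

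*Proof.* Since $\mathbf EX=0$, the support of $X$ generates $\mathbb L$ as a semigroup. Hence there is $C_1$ such that, with positive probability, the walk follows any given compact curve within distance $C_1$. It suffices to find suitable curves at mutual distances greater than $2C_1$.

Choose orthogonal coordinates in which the starting points satisfy $|y_i^{(1)}-y_j^{(1)}|\ge c_k|y_i-y_j|$. Call the last coordinate vertical. For $d=3$, take the upward half-lines from the $y_i$.

For $d=2$, the points lie on the graph of a $c_k^{-1}$-Lipschitz function. A shear followed by a piecewise linear contraction maps them to $(1,0),(2,0),\dots$. This homeomorphism preserves vertical lines and has Lipschitz constant at most $C_k/L_0$. From these standard points draw disjoint polygonal curves that end in upward half-lines, in the order required by $u$, and pull them back.

In both cases we obtain curves at mutual distances at least $c_k'L_0$. At a large height, continue each curve along a ray from the origin up to radius $r/2$. Inside the shell $r/2\le|z|\le r$, join these rays to the segments $[ru_i,2ru_i]$ by curves at mutual distances of order $r$. ∎

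We shall finish every construction as follows. Suppose that the walks form an $(r,u)$-configuration with $r\ge\sqrt n$ and $r$ large. With probability at least $c$, each walk makes $n$ further steps within distance $\gamma r$ of its endpoint. The paths then remain $H$-disjoint, and each has at least $n$ steps.

## 4. Decomposition according to big jumps

Let $l(s)$ be the block containing time $s$. A *big jump* is a triple $(i,s,h)$ with $h>l(s)$ and $2^{h-1}<|X_i(s)|\le2^h$. Big jumps occur only in bad blocks. Put $\pi_h=\mathbf P(2^{h-1}<|X|\le2^h)$.

For a set $\mathcal J$ of such triples, the walks which are *away at scale $l$* are those in
$$A_l=\{i:\ (i,s,h)\in\mathcal J\text{ for some }s,h\text{ with }l(s)<l\le h\}.$$

**Proposition 9.** *We have*
$$\mathbf P(\tau_x>4^N)\le\Lambda_N\sum_{\mathcal J}\ \prod_{(i,s,h)\in\mathcal J}(C\pi_h)\ \prod_{l=1}^N2^{-\xi(G-A_l)},\tag{8}$$
*where the sum is over all possible sets of big jumps up to time $4^N$, and $\Lambda_N=2^{o(N)}$. If a moment of order greater than $2$ is finite, then $\Lambda_N$ is bounded.*

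*Proof.* Fix the set $\mathcal J$ of big jumps and the set $\mathcal B$ of bad blocks without big jumps. Split the good blocks into maximal intervals on which $A_l$ is constant. There are at most $1+|\mathcal B|+2|\mathcal J|$ such intervals.

If no moment of order greater than $2$ is finite, cut also at the points $a_0=0$, $a_{j+1}=a_j+\lfloor\log_2(1/\varepsilon_{a_j})\rfloor$. This makes all the intervals regular and adds $o(N)$ cuts.

Put $w_0=Z_0$ and $w_l=\frac12w_{l-1}+Z_l$. We bound the conditional expectation of $w^\kappa$ separately over each interval and each bad block.

**Good intervals.** Let $(a,b]$ be one of the intervals, with $A_l=A$ on it. If $i\notin A$, every big jump of walk $i$ up to time $t_a$ has $h\le a$. Therefore
$$2^{-a}|x_i+S_i(t_a)|\le C(1+v_a)w_a,\qquad v_a=\sum_{(i',s,h)\in\mathcal J:\ h\le a}2^{h-a}.$$
Lemma 6, applied to $G-A$, gives
$$\mathbf E[w_b^\kappa;E_b\mid\mathcal F_a]\le C(1+v_a)^\kappa w_a^\kappa\,2^{-\xi(G-A)(b-a)}.$$
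Note that $\prod_a(1+v_a)\le e^{2|\mathcal J|}$.

**Bad blocks.** Here we use $w_l\le2w_{l-1}Z_l$. If $l\in\mathcal B$, the Cauchy–Schwarz inequality gives $\mathbf E[Z_l^\kappa;\ l\text{ is bad}]\le C\varepsilon_l^{1/2}$.

If block $l$ contains prescribed big jumps, then on the event that they occur $Z_l$ is a function of the other steps. The expectation of $Z_l^\kappa$ on this event is therefore at most $C\prod\pi_h$, with the product taken over these jumps.

In both cases we may insert the factor $2^{-\xi(G-A_l)}$ at the cost of a constant.

Multiply these bounds by successive conditioning, and use $w_N\ge1$. Summing over $\mathcal B$ gives the factor $\prod_{l\le N}(1+C\varepsilon_l^{1/2})$, and the additional cuts give $C^{o(N)}$. This proves (8). ∎

Now let $\mathbf E|X|^p<\infty$ for some $p\ge2$. Since $\xi(G-A_l)\ge\theta(p)-p|A_l|$, the last product in (8) is at most $2^{-\theta(p)N}\prod_{\mathcal J}2^{p(h-l(s))}$. Hence
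$$\mathbf P(\tau_x>4^N)\le\Lambda_N2^{-\theta(p)N}\exp\Big\{C\sum_{l\le N}2^{(2-p)l}\,\mathbf E\big[|X|^p;|X|>2^l\big]\Big\}.$$
The sum is bounded if $p>2$, and is $o(N)$ if $p=2$. By monotonicity in $n$,
$$\mathbf P(\tau_x>n)\le\begin{cases}Cn^{-\theta(p)/2},&p>2,\\ n^{-\theta(2)/2+o(1)},&p=2.\end{cases}\tag{9}$$

## 5. Proof of Theorem 3

The upper bound in (b) is (9). For the upper bound in (a), let $p\uparrow\alpha$ in (9), or take $p=2$ if $\alpha=2$.

For the lower bounds, we first show that for every $J$ and $\eta>0$ there is $C$ such that, for large $n$,
$$\mathbf P\Big(\text{the sets }x_i+S_i[1,n],\ i\notin J,\text{ are $(G-J)$-disjoint and lie in }D(0,C\sqrt n)\Big)\ge n^{-\xi(G-J)/2-\eta}.\tag{10}$$

Isolated vertices of $G-J$ only have to stay in the ball, which has probability at least $c$. Let $H$ consist of the other vertices, fix a large $\rho$, and take a frame $u$ in the corresponding class. After the first step, apply Lemma 8. Then apply Lemma 7 repeatedly until the scale exceeds $\sqrt n$, and add $n$ further steps as described in Section 3.3.

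The probability of all this is at least a constant times $(c\rho^{-\xi(H)})^{\log n/(2\log\rho)}$. Since $c$ does not depend on $\rho$, (10) follows.

If a moment of order greater than $2$ is finite, a single application of Lemma 7 with $\rho\asymp\sqrt n$ suffices. There are finitely many classes, so Lemma 8 costs only a constant. This gives $\mathbf P(\tau_x>n)\ge cn^{-\xi(G)/2}$ and proves (b).

If $\alpha=\infty$, the lower bound in (a) is (10) with $J=\emptyset$. Otherwise, let $J$ attain the minimum in $\theta(\alpha)$. Require the $j$-th walk of $J$ to make a first step of length in
$$\big(n^{1/2+2j\eta},\,n^{1/2+(2j+1)\eta}\big],$$
and then to stay within $\sqrt n$ of its landing point. This has probability $n^{-\alpha(1/2+2j\eta)+o(1)}$. For large $n$, these walks meet neither each other nor the ball in (10). Letting $\eta\to0$ proves (a). ∎

## 6. Proof of Theorem 1

From now on $d=2$ and $G$ is complete. We need a lower bound that is accurate up to constants.

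**Lemma 10.** *Suppose that a moment of order greater than $2$ is finite, and let $1\le j\le k-3$. There is $\rho_1$ with the following property. Condition on the first steps of walks $1,\dots,j$, and suppose that their lengths satisfy $R_j\ge\rho_1$ and $R_i\ge\rho_1R_{i+1}$ for $i<j$. Then the conditional probability of $\{\tau_x>n\}$ is at least*
$$c\,n^{-\xi_k/2}\prod_{i=1}^j(R_i\wedge\sqrt n)^{p_{k+1-i}}.$$

*Proof.* Call walks $1,\dots,j$ *waiting* and the others *active*. By Lemma 8, the active walks form a configuration at a fixed large scale with positive probability.

Suppose that $m$ active walks form an $(r,u)$-configuration with $r<\sqrt n$. Let $z$ be the position of the waiting walk nearest to the origin.

- If $|z|\le2\rho_0^2\sqrt n$, extend to a $(|z|/2,v)$-configuration. Choose $v$ in the class of $u$ so that $v$ together with $z/|z|$ is a frame. Adding the one-point path $z$ then gives a configuration of $m+1$ walks, and this walk becomes active.
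- If $|z|$ is larger, or if no walk is waiting, extend to the scale $\rho_0\sqrt n$.

For large $\rho_1$, all ratios of successive scales are at least $\rho_0$. By Lemma 7, an extension of $m$ walks from scale $r$ to scale $r'$ has probability at least $c(r/r')^{\xi_m}$.

Stop as soon as the scale $r$ is at least $\sqrt n$. Then $r\asymp\sqrt n$. The walks still waiting are at distance at least $6r$ from the origin and at least $3r$ from each other. Now let every walk make $n$ further steps within distance $\gamma r$ of its endpoint.

When walk $i$ becomes active, the exponent increases by $p_{k+1-i}$. The product of the probabilities therefore telescopes to the stated bound. ∎

**Proof of (a).** We have $\theta(2)=\xi_k$ for $k\le3$, and $\theta(p)\to\xi_k$ as $p\uparrow p_k$ for $k\ge4$. So (9), together with (10) for $J=\emptyset$, shows that the moment condition is sufficient.

If the condition fails, then $k\ge4$, and there is $p<p_k$ with $\overline F(r)\ge r^{-p}$ along a sequence $r\to\infty$. Put $n=\lfloor r^{2/(1+\eta)}\rfloor$. Let one walk make a first step longer than $r$ and then stay within $\sqrt n$ of its landing point, and apply (10) to the others. Along this sequence,
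$$\mathbf P(\tau_x>n)\ge c\,n^{-p(1+\eta)/2-\xi_{k-1}/2-\eta}.$$
For small $\eta$, the decay exponent on the right is strictly smaller than $\xi_k/2$. Hence the condition is necessary.

**Proof of (b).** Since $p_k>2$ and $\theta(p_k)=\xi_k$, sufficiency follows from Theorem 3(b).

Conversely, suppose that $\mathbf P(\tau_x>n)\asymp n^{-\xi_k/2}$. By (a), a moment of order greater than $2$ is finite. Lemma 10 with $j=1$ then shows that
$$\mathbf E\big[(|X|\wedge\sqrt n)^{p_k};\,|X|\ge\rho_1\big]$$
is bounded in $n$. By monotone convergence, $\mathbf E|X|^{p_k}<\infty$. ∎

## 7. Proof of Theorem 2

Put $j=k-3$. We may assume that $q\le7/3$.

**Upper bound.** Let $e_i=p_{k+1-i}$ for $i\le j$, and $e_i=q$ for $i>j$. This sequence is non-increasing, and $e_i\ge q>p_3$ for all $i$.

Consider a term of (8) with $\nu$ big jumps. Number them so that $h_1\ge\dots\ge h_\nu$, and let $l_1,\dots,l_\nu$ be their blocks. Since $|A_l|\le\#\{i:h_i\ge l\}-\#\{i:l_i\ge l\}$, we have
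$$\xi_k-\xi_{k-|A_l|}\le\sum_{i:\,h_i\ge l}e_i-q\,\#\{i:l_i\ge l\}.$$
Summing over $1\le l\le N$ gives
$$\prod_{l=1}^N2^{-\xi(G-A_l)}\le2^{-\xi_kN}\prod_{i=1}^\nu2^{e_i(h_i\wedge N)}\,2^{-ql_i}.$$

Because $\sum_l4^l2^{-ql}<\infty$, the sum over the walk and the time of each jump contributes only a constant. Let $Y^\nu_{(i)}$ be the decreasing order statistics of $\nu$ independent copies of $Y$. Then
$$\mathbf P(\tau_x>4^N)\le C2^{-\xi_kN}\sum_{\nu\ge0}\frac{C^\nu}{\nu!}\,\mathbf E\prod_{i=1}^\nu\big(Y^\nu_{(i)}\wedge2^N\big)^{e_i}.$$

For $\nu\le j$, the expectation is at most $\Phi(2^N)$. For $\nu>j$, summing over the choice of the $j$ largest variables bounds it by $\binom\nu j\Phi(2^N)(\mathbf EY^q)^{\nu-j}$. The series is therefore at most $C\Phi(2^N)$. This proves the upper bound, for which the doubling condition is not needed.

**Lower bound.** Let $Q(u)=\inf\{y\ge1:\mathbf P(Y>y)\le u\}$. By the doubling condition there is $c_1\in(0,1)$ such that $Q(c_1u)\ge\rho_1Q(u)$ for all $u\in(0,1]$. We have
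$$\Phi(R)=j!\int_{0<u_1<\dots<u_j<1}\prod_{i=1}^j\big(Q(u_i)\wedge R\big)^{e_i}\,du .$$

The map $u_i\mapsto c_1^{\,j+1-i}u_i$ has constant Jacobian and does not decrease the integrand. On its image, the numbers $R_i=Q(u_i)$ satisfy the assumptions of Lemma 10. Integrating the bound of that lemma gives $\mathbf P(\tau_x>n)\ge cn^{-\xi_k/2}\Phi(\sqrt n)$.

**Power tails.** If $\overline F(r)\asymp r^{-\alpha}$, then $Q(u)\asymp u^{-1/\alpha}$. Hence
$$\Phi(2^N)\asymp\sum_{N\ge h_1\ge\dots\ge h_j\ge0}\ \prod_{i=1}^j2^{(p_{k+1-i}-\alpha)h_i}.$$
The coefficients $p_{k+1-i}-\alpha$ are strictly decreasing in $i$. Exactly the first $k-m$ of them are positive, and one of them vanishes precisely when $\alpha=(2m-1)/3$. The sum is therefore of order $2^{(\xi_k-\xi_m-(k-m)\alpha)N}$, with an additional factor $N$ in the latter case. This completes the proof. ∎
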